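# Zero transmission and trapped modes in arbitrary junctions of waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann Helmholtz problem in a planar junction of open channels and closed branches. The shape of the junction and the wavenumber $k$ are arbitrary and fixed, and only the lengths of the branches vary. Let $N$ be the number of non-evanescent modes in the channels. We prove that $N+1$ branches can always be tuned to create a trapped mode. We also prove that $N-1$ branches can be tuned to reflect a prescribed mode completely or to create a trapped mode, and that a rank condition guarantees the reflection. Both numbers are optimal. The widths of the branches must satisfy a non-resonance condition, which holds for all monomode branches and for almost all wider ones. This condition cannot be dropped: for one branch of width $\ell$ between two monomode channels, the first failure occurs exactly at $(k\ell/\pi)^2=(5+2\sqrt{13})/3$.

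**Key words.** Waveguides, zero transmission, embedded eigenvalues, multimode regime, exponential series.

## 1 Introduction

Consider a junction of several straight acoustic guides. Some of them, the *channels*, are unbounded. The others, the *branches*, are closed by movable walls. We ask whether the walls can be positioned so that, at a given wavenumber $k$, an incident mode is completely reflected, or so that there is a *trapped mode*, that is, a non-zero solution of finite energy.

Our starting point is the article [8] of Chesnel and Pagneux, which deals with two monomode channels. Its Theorem 2.1 concerns a junction with one monomode branch of length $L$. It states that the transmission coefficient $s_{12}(L)$ has infinitely many zeros, provided that the three transmission coefficients of the junction with an infinite branch are non-zero. Its Theorem 3.1 starts from zero transmission at $k_0$ and closes one channel. It yields trapped modes at wavenumbers tending to $k_0$, under a coupling assumption and a sign-change assumption on an augmented scattering matrix. These assumptions are examined numerically in [8].

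The conclusion of [8] raises three questions which motivate the present work. With $N$ channels, do $N-1$ branches suffice to obtain a mirror? Can one then create trapped modes by closing the reflecting channel? What happens when several modes propagate?

We treat any number of channels at any wavenumber, under a condition on the widths of the branches which is automatic in the setting of [8]. We show that $N+1$ branches produce trapped modes *at the prescribed wavenumber, with no assumption on the junction*. We show that $N-1$ branches produce a mirror under a rank condition, which for $N=2$ is weaker than the assumption of [8]. For two channels of equal width and one branch of any width, our conditions hold in every geometry for all but countably many $k$. One might hope to remove the condition on the widths. We prove that this is impossible, and we find the first width at which the result fails.

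For symmetric geometries, zero transmission is obtained in [6] for branches with $k\ell<2\pi$, and trapped modes are obtained in [7] for $k\ell=2\pi$. The Fano resonance gives zero transmission near a trapped mode which is already known [15, 5]; see [4] for a survey. Embedded eigenvalues have been constructed or preserved by fine tuning of small perturbations [3, 13], and proved to exist for cavities with thin openings [16]. The number of parameters needed to follow an existing trapped mode is studied in [1]. The link between total reflection and trapped modes is investigated numerically for periodic layers in [11]. In contrast with the perturbative constructions, our junction need not be close to any special one.

The idea is to count real solutions. If the end condition is ignored for the planar mode of each branch, the problem becomes an underdetermined linear system, which always has a non-zero solution. The role of real solutions in zero transmission is known [10]. Moreover, when evanescent modes are neglected, blocking a three-port by a plunger is a classical fact of microwave theory [12, Chap. 9]. The difficulty is to satisfy the remaining end conditions exactly, although the limit problem may be arbitrarily degenerate. We do this by solving the system over a ring of convergent exponential series.

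Section 2 develops the method and applies it to zero transmission. Section 3 concerns trapped modes, and Section 4 contains the examples showing optimality. After a conclusion, two auxiliary lemmas are proved in an Annex. The main results are Theorems 2.1 and 2.2 (zero transmission), Theorem 3.1 (trapped modes) and Theorem 4.1 (counterexample).

## 2 Zero transmission

### 2.1 Setting

Let $\omega_\infty\subset\mathbb R^2$ be a Lipschitz domain made of a bounded connected Lipschitz domain $\omega_0$ and of finitely many disjoint half-strips attached to $\omega_0$ along their bases. In local coordinates, each half-strip is of the form $(0;\ell)\times(0;+\infty)$. We select $m\ge1$ of them as branches, with widths $\ell_1,\dots,\ell_m$. The others, of which there is at least one, are the channels. For $L=(L_1,\dots,L_m)$, let $\omega_L$ be obtained by cutting branch $j$ at $y=L_j$. For $k>0$, we consider
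$$
\Delta u+k^2u=0\ \text{ in }\omega_L,\qquad \partial_nu=0\ \text{ on }\partial\omega_L. \tag{1}
$$
Solutions are $\mathrm H^1$ on bounded subsets and grow at most polynomially. They are real-valued unless otherwise stated.

A mode $e$ consists of a half-strip and an integer $p\ge0$. Set $\mu_e=p\pi/\ell$, let $\varphi_e$ be the function $\cos(\mu_ex)$ normalized in $\mathrm L^2(0;\ell)$, and put $u_e(y)=\int_0^\ell u\varphi_e\,dx$. The mode $p=0$ is the *planar mode*. If $\mu_e>k$, the mode is evanescent and we set $\gamma_e=(\mu_e^2-k^2)^{1/2}$. Let $\mathcal P$ be the finite set of the other modes, and let $N$ be the number of those belonging to the channels. For $e\in\mathcal P$, with $\beta_e=(k^2-\mu_e^2)^{1/2}$, we write
$$
u_e(y)=\beta_e^{-1/2}(a_e\cos\beta_ey+b_e\sin\beta_ey)\ \text{ if }\beta_e>0,\qquad u_e(y)=a_e+b_ey\ \text{ if }\beta_e=0. \tag{2}
$$
In the second case we speak of a threshold mode. The *amplitudes* of $u$ form the vector $z(u)=(a_e,b_e)_{e\in\mathcal P}$, and $z_c(u)\in\mathbb R^{2N}$ denotes its channel part. A non-zero solution of (1) is a trapped mode exactly when $z_c(u)=0$. For $e\in\mathcal P$ in branch $j$, the Neumann condition at $y=L_j$ reads
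$$
a_e\sin\beta_eL_j-b_e\cos\beta_eL_j=0. \tag{3}
$$

Set $c_e^\pm=(a_e\mp ib_e)/2$. We use the following standard fact [14, Chap. 5]. If the channels have no threshold mode, the channel amplitudes of the complex solutions of (1) are exactly those satisfying $c^+=\mathbb S(L)c^-$, for a unitary symmetric matrix $\mathbb S(L)=(s_{ij}(L))$ of size $N$. If no half-strip has a threshold mode, the same holds in $\omega_\infty$ with a matrix $\mathbb S^\infty$ of size $|\mathcal P|$.

Let $\beta_{j,0}=k>\beta_{j,1}>\dots$ be the positive $\beta_e$ of branch $j$. We shall use a non-resonance condition and a coupling condition.

**(NR)** The number $k^m$ is not a rational linear combination of the products $\beta_{1,p_1}\cdots\beta_{m,p_m}$ with $(p_1,\dots,p_m)\ne0$.

**(C)** There is no threshold mode, and the $N\times m$ block of $\mathbb S^\infty$ which links the planar modes of the branches to the modes of the channels has rank $m$.

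Condition (NR) involves only the numbers $k\ell_j$, and it holds whenever all of them are at most $\pi$. The functions $s\mapsto(1-p^2s)^{1/2}$, $p\ge0$, are linearly independent, as their singularities show. So are their products in separate variables. By analyticity, (NR) therefore holds for almost all $(k\ell_1,\dots,k\ell_m)$. For $m=1$, it holds for all but countably many values of $k\ell_1$.

### 2.2 Asymptotic analysis of the amplitudes

Set $X=\mathrm H^1(\omega_0)\times\mathbb R^{\mathcal P}$ and abbreviate $u_e(0)$ to $u_e$. For $U=(u,d)\in X$ and $v\in\mathrm H^1(\omega_0)$, define
$$
\begin{aligned}
\langle\mathcal A_\infty U,v\rangle&=\int_{\omega_0}(\nabla u\cdot\nabla v-k^2uv)+\sum_{e\notin\mathcal P}\gamma_eu_ev_e-\sum_{e\in\mathcal P}d_ev_e,\\
\langle K(L)U,v\rangle&=\sum_{j=1}^m\ \sum_{e\notin\mathcal P\text{ in branch }j}\gamma_e(1-\tanh\gamma_eL_j)\,u_ev_e,
\end{aligned}
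$$
and $\mathcal A(L)=\mathcal A_\infty-K(L)$. The unknown $d_e$ stands for $u_e'(0)$, so $z$ is a continuous linear map on $X$.

By separation of variables, $\ker\mathcal A_\infty$ is the space of solutions in $\omega_\infty$. Likewise, the solutions of (1) are the elements of $\ker\mathcal A(L)$ which satisfy (3). Both operators are Fredholm of index $|\mathcal P|$, since their part acting on $u$ is coercive up to a compact term. By symmetry of the form, the annihilator of the range of $\mathcal A_\infty$ consists of the solutions in $\omega_\infty$ with zero amplitudes. We put
$$\Lambda_\infty=z(\ker\mathcal A_\infty).$$
Below, "$L$ large" means that $\min_jL_j$ is large.

**Lemma 2.1.** *For $L$ large, $z$ is injective on $\ker\mathcal A(L)$. Moreover, there are $C,c>0$ such that*
$$
\operatorname{dist}(z(U),\Lambda_\infty)\le Ce^{-c\min_jL_j}|z(U)|\qquad\text{for all }U\in\ker\mathcal A(L). \tag{4}
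$$

*Proof.* The form defining $K=K(L)$ is non-negative, and $\|K\|\le Ce^{-c\min_jL_j}$. Let $|\cdot|_K$ be the associated seminorm. Fix a topological decomposition $X=X_t\oplus X_s\oplus X_1$, where $X_t\oplus X_s=\ker\mathcal A_\infty$ and $X_t=\ker\mathcal A_\infty\cap\ker z$.

Let $U=U_t+U_s+U_1\in\ker\mathcal A(L)$. The equation $\mathcal A_\infty U_1=KU$ gives $\|U_1\|\le C\|K\|^{1/2}|u|_K$ and $\langle KU,u_t\rangle=0$. The latter identity implies
$$
|u|_K\le|u_s+u_1|_K\le\|K\|^{1/2}(\|U_s\|+\|U_1\|).
$$
Hence $\|U_1\|\le C\|K\|\,\|U_s\|\le C\|K\|\,|z(U_s)|$ for $L$ large, which proves (4).

If $z(U)=0$, these estimates give $U_s=U_1=0$ and $|u|_K=0$. Then all the Fourier components of $u$ vanish in the branches, and $u=0$ by unique continuation. ∎

Since the limit problem may be degenerate, we also need the complete expansion in $L$. Let $(\mathbf e_j)$ be the canonical basis of $\mathbb R^m$. Let $\Gamma$ be the set of finite sums, including $0$, of vectors $2\gamma_e\mathbf e_j$ with $e$ evanescent in branch $j$. Bounded subsets of $\Gamma$ are finite.

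For a subgroup $G$ of $\mathbb R^m$, let $\mathcal E_G$ be the set of functions defined for $L$ large by
$$
f(L)=\sum_{\lambda\in\Gamma}f_\lambda(L)e^{-\lambda\cdot L},\qquad \sum_{\lambda\in\Gamma}\|f_\lambda\|_\infty e^{-R|\lambda|_1}<\infty\ \text{ for some }R.
$$
Here the $f_\lambda$ are real trigonometric polynomials on $\mathbb R^m$ whose frequencies lie in a common finite subset of $G$. We identify functions which agree for $L$ large. Then $\mathcal E_G$ is a ring of real analytic functions, and therefore an integral domain.

Call $\nu\in(0;+\infty)^m$ *admissible* if $\lambda\mapsto\lambda\cdot\nu$ is injective on $\Gamma$. Almost every $\nu$ is admissible. Given such a $\nu$ and $f\neq0$, let $\lambda_*$ minimize $\lambda\cdot\nu$ among the $\lambda$ with $f_\lambda\ne0$. We call $f_*=f_{\lambda_*}$ the *leading coefficient* of $f$. By dominated convergence,
$$
e^{\lambda_*\cdot L}f(L)-f_*(L)\to0\qquad\text{for }L=t\nu+s,\quad t\to+\infty, \tag{5}
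$$
uniformly for $s$ bounded. The same applies to complex- or vector-valued series.

**Lemma 2.2.** *There are $r\ge0$ and matrices $E(L)$, $Z(L)$ with entries in $\mathcal E_{\{0\}}$, where $E$ has size $r\times(r+|\mathcal P|)$, such that $Z(L)$ maps $\ker E(L)$ bijectively onto $z(\ker\mathcal A(L))$ for $L$ large.*

*Proof.* We have $1-\tanh s=2\sum_{n\ge1}(-1)^{n-1}e^{-2ns}$, and the forms $\gamma_eu_ev_e$ are bounded uniformly in $e$. Therefore $K(L)=\sum K_\lambda e^{-\lambda\cdot L}$, where $\sum\|K_\lambda\|e^{-R|\lambda|_1}\to0$ as $R\to+\infty$.

Let $\Pi$ be a projection onto the range of $\mathcal A_\infty$, and let $r$ be the codimension of this range. Let $Q$ be a bounded right inverse of $\mathcal A_\infty$ defined on its range. The equation $\Pi\mathcal A(L)U=0$ is equivalent to
$$
U=(I-Q\Pi K(L))^{-1}w,\qquad w\in\ker\mathcal A_\infty\simeq\mathbb R^{r+|\mathcal P|}.
$$
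For $R$ large, the Neumann series converges in the Banach algebra of operator-valued series with the above norm. We take $E(L)w=(I-\Pi)K(L)U$ and $Z(L)w=z(U)$. Injectivity follows from Lemma 2.1. ∎

### 2.3 Tuning the branches

We say that a property holds *recurrently* if, for each admissible $\nu$, there is $C$ such that for every large $t$ the property holds at some $L$ with $|L-t\nu|\le C$. For $m=1$, this means that it holds somewhere in every sufficiently remote interval of a certain fixed length.

We use Kronecker's theorem in the following form. Let $\xi_1,\dots,\xi_n\in\mathbb R^m$, and let $w_1,\dots,w_n$ be unimodular numbers such that $\prod w_l^{q_l}=1$ whenever $\sum q_l\xi_l=0$ with $q_l\in\mathbb Z$. Then, for each $\delta>0$, every ball of a certain fixed radius contains a point $\tau$ with $|e^{i\xi_l\cdot\tau}-w_l|<\delta$ for all $l$. In particular, a trigonometric polynomial which tends to zero whenever $L=t\nu+O(1)$ and $t\to+\infty$ is identically zero.

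In this subsection, $G=G_1\times\dots\times G_m$ with $G_j=\sum_{p\ge1}\mathbb Z\beta_{j,p}$.

**Lemma 2.3.** *Assume (NR). Let $f_0,\dots,f_m\in\mathcal E_G+i\mathcal E_G$ with $f_0\ne0$. Then, recurrently,*
$$
f_0(L)\ne0\qquad\text{and}\qquad\operatorname{Im}\big(e^{ikL_j}f_j(L)\big)=0\quad\text{for }j=1,\dots,m.
$$

*Proof.* We may replace any vanishing $f_j$ by $1$. Fix $\nu$, and let $P_j$ be the leading coefficient of $f_j$, with exponent $\lambda^j$. We first show that
$$
D(L)=\det\Big(k\delta_{jl}+\operatorname{Im}\frac{\partial_lP_j}{P_j}(L)\Big)_{1\le j,l\le m}
$$
is not identically zero.

Put $P_j^\dagger(L)=\overline{P_j(\bar L)}$. Writing the imaginary part as $(\partial_lP_j/P_j-\partial_lP_j^\dagger/P_j^\dagger)/(2i)$ extends $D$ meromorphically to $\mathbb C^m$. Take $L=-is\eta$ with $\eta\in\mathbb R^m$ generic, and let $s\to+\infty$. A single frequency $\xi^j\in G$ dominates in $P_j$, and a single frequency $\tilde\xi^j\in G$ dominates in $P_j^\dagger$. Thus
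$$
D(-is\eta)\to\det\big(k\delta_{jl}+(\xi^j_l-\tilde\xi^j_l)/2\big).
$$
Since $\xi_l^j-\tilde\xi_l^j\in G_l$, the limit is $k^m$ plus a rational combination of the products appearing in (NR). It is therefore non-zero.

Choose $L^0\in\mathbb R^m$ at which $P_0,\dots,P_m$ and $D$ do not vanish, and set
$$
\Phi_j(s)=\operatorname{Im}\big(e^{iks_j}P_j(L^0+s)/P_j(L^0)\big),\qquad s\in\mathbb R^m.
$$
Then $\Phi(0)=0$ and $\det\Phi'(0)=D(L^0)\neq0$. By Brouwer's theorem, there is a closed ball $B$ centered at $0$ such that every continuous map uniformly close enough to $\Phi$ has a zero in $B$. We take $B$ so small that $P_0(L^0+\cdot)$ does not vanish on it.

Condition (NR) implies that $k$ is not in the rational span of $G_j$: multiply a hypothetical relation by $k^{m-1}$. So Kronecker's theorem gives points $\tau=t\nu+O(1)$ such that, up to an error $\delta$,
$$
e^{i\beta_{j,p}\tau_j}=1\quad(p\ge1),\qquad e^{ik(L^0_j+\tau_j)}=|P_j(L^0)|/P_j(L^0).
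$$
Take $L=L^0+\tau+s$ with $s\in B$. By (5),
$$
\frac{e^{\lambda^j\cdot L}}{|P_j(L^0)|}\operatorname{Im}\big(e^{ikL_j}f_j(L)\big)=\Phi_j(s)+O(\delta)+o(1),\qquad e^{\lambda^0\cdot L}f_0(L)=P_0(L^0+s)+O(\delta)+o(1).
$$
It remains to fix $\delta$ small and to take $t$ large. ∎

**Proposition 2.1.** *Assume (NR), and let $F$ be a subspace of $\mathbb R^{2N}$ with $\dim F\ge N+1-m$. Then, recurrently, (1) has a non-zero solution with $z_c(u)\in F$. If (C) holds, one can require in addition that $z_c(u)\ne0$.*

*Proof.* Consider the linear system consisting of $Ew=0$, of the condition $(Zw)_c\in F$, and of the equations (3) on $Zw$ for the non-planar modes of the branches. Its coefficients belong to $\mathcal E_G$. It has $r+|\mathcal P|$ unknowns, and the number of equations is
$$
r+(2N-\dim F)+(|\mathcal P|-N-m)\le r+|\mathcal P|-1.
$$
As $\mathcal E_G$ is an integral domain, there is a non-zero solution $w$ with entries in $\mathcal E_G$. By Lemma 2.2, $z=Zw$ is non-zero.

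For the planar mode $e$ of branch $j$, equation (3) reads $\operatorname{Im}(e^{ikL_j}f_j)=0$, where $f_j=a_e-ib_e$. We apply Lemma 2.3, taking for $f_0$ a non-zero component of $z$. This proves the first assertion.

For the second one, it suffices to show that $z_c\not\equiv0$, because $f_0$ can then be chosen among its components. Suppose that $z_c\equiv0$, and let $z_*(L)=\sum_\xi z_\xi e^{i\xi\cdot L}$ be the leading coefficient of $z$. By (4) and (5), the component of $z_*$ orthogonal to $\Lambda_\infty$ tends to zero for $L=t\nu+O(1)$, so it vanishes identically. Hence each $z_\xi$ satisfies $c^+=\mathbb S^\infty c^-$.

For the same reason, $z_*$ satisfies (3) for the non-planar modes. These equations read $c_e^-=e^{2i\beta_eL_j}c_e^+$, so that
$$
c_e^-(z_\xi)=c_e^+(z_{\xi-2\beta_e\mathbf e_j}).
$$
Among the $\xi$ with $z_\xi\neq0$, choose one which minimizes $\xi_1+\dots+\xi_m$. Then $c^-(z_\xi)$ is supported on the planar modes of the branches, while $c^+(z_\xi)$ vanishes in the channels. Condition (C) gives $c^-(z_\xi)=0$, hence $z_\xi=0$. This is a contradiction. ∎

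### 2.4 Zero transmission

**Theorem 2.1.** *Assume that $m=N-1$, that (NR) holds and that the channels have no threshold mode. Give the number $1$ to any propagating mode of the channels. Then, recurrently, either*
$$
s_{12}(L)=\dots=s_{1N}(L)=0 \tag{6}
$$
*or $\omega_L$ supports a trapped mode. If (C) holds, then (6) holds recurrently.*

*Proof.* Apply Proposition 2.1 to the plane $F$ of the amplitudes of mode $1$, whose dimension is $2=N+1-m$. If $z_c(u)=0$, then $u$ is a trapped mode. Otherwise $c^-$ and $c^+=\overline{c^-}$ are non-zero and supported on mode $1$, which gives (6). ∎

**Remark 2.1.** In the setting of [8, Thm. 2.1], (NR) is automatic, and (C) means $|s_{33}^\infty|\ne1$, where the index $3$ refers to the branch. The assumption made there is $s_{12}^\infty s_{13}^\infty s_{23}^\infty\ne0$.

For a single branch, of width $\ell$, we can say more. Write $\beta_p=\beta_{1,p}$ and set
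$$
\kappa_\star=\pi\sqrt{(5+2\sqrt{13})/3}\approx2.0175\,\pi.
$$

**Theorem 2.2.** *Consider any junction of two channels of width $1$ and one branch of width $\ell$. For $k\notin\pi\mathbb N$, let $T(L)$ be the transmission block of $\mathbb S(L)$, so that $T=s_{12}$ when $k<\pi$.*

*i) For all but countably many $k>0$, we have $\det T(L)=0$ recurrently.*

*ii) Suppose that none of the sums $\sum_p\pm\beta_p$, taken over all the positive $\beta_p$, is zero. Then, recurrently, either $\det T(L)=0$ or $\omega_L$ supports a trapped mode. This assumption excludes only a locally finite set of values of $k\ell$, whose smallest element is $\kappa_\star$.*

*Proof.* Let $F$ be the space of amplitudes of the first channel, so that $\dim F=N$. A solution with $z_c(u)\in F\setminus\{0\}$ provides a non-zero vector in $\ker T(L)$.

Condition (NR) fails for only countably many $k$, and the same is true of (C) by Lemma 6.1 in the Annex. Thus i) follows from Proposition 2.1.

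For ii), add the equation (3) of the planar mode to the system used in the proof of Proposition 2.1. The system becomes square, and we need zeros of its determinant $f\in\mathcal E_{\mathbb R}$. We may assume $f\ne0$. By multilinearity in the rows, the frequencies of $f_*$ are among the numbers $\sum\pm\beta_p$. So $f_*$ is a non-zero real trigonometric polynomial of mean zero. By almost periodicity, for some $c>0$ it takes values above $c$ and below $-c$ in every interval of a fixed length. By (5), $f$ vanishes recurrently.

On each interval $n\pi<k\ell\le(n+1)\pi$, the sums $\sum\pm\beta_p/k$ are finitely many non-zero algebraic functions of $k\ell$, so they have finitely many zeros. They have none for $k\ell\le2\pi$. With three modes, the only possible relation is $\beta_0=\beta_1+\beta_2$. The ratio $(\beta_1+\beta_2)/\beta_0$ increases with $k\ell$, starting from $\sqrt3/2$. It equals $1$ when $x=(k\ell/\pi)^2$ is the positive root of $3x^2-10x-9=0$, that is, when $k\ell=\kappa_\star$. ∎

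## 3 Trapped modes

### 3.1 Trapped modes at a prescribed wavenumber

**Theorem 3.1.** *Let $k>0$, and let $\omega_\infty$ be any junction with $m\ge N+1$ branches whose widths satisfy (NR), for example $\ell_j\le\pi/k$ for all $j$. Then, recurrently, $\omega_L$ supports a trapped mode at the wavenumber $k$.*

*Proof.* Apply Proposition 2.1 with $F=\{0\}$. ∎

There is no coupling assumption here. The wavenumber may be a threshold, and $\omega_\infty$ may itself have trapped modes.

**Remark 3.1.** Close the reflecting channel of a junction with $N$ monomode channels and $N-1$ monomode branches. This leaves $N-1$ channels and $N$ branches, so Theorem 3.1 applies. For $N=2$ this is the geometry of [8, §4.2]. Whatever the obstacle, it supports trapped modes at every $k\in(0;\pi)$ for infinitely many pairs of lengths.

### 3.2 The case of a fixed mirror

If the mirror has no adjustable part, the wavenumber serves as the second parameter, as in [8, Thm. 3.1]. The coupling assumption on the augmented scattering matrix can be avoided in this situation too.

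**Proposition 3.1.** *Let $\omega_\infty$ have one channel and one branch, both of width $1$. Assume that it has no trapped mode at $k_0\in(0;\pi)$, and that $k\mapsto s_{12}^\infty(k)$ has a zero of odd order at $k_0$. Then there are $L_n\to+\infty$ and $k_n\to k_0$ such that $\omega_{L_n}$ supports a trapped mode at $k_n$.*

*Proof.* At $k_0$, the operator $\mathcal A_\infty$ is onto. Since $s_{12}^\infty(k_0)=0$, its kernel has a basis $U^1,U^2$ whose amplitudes are non-zero and supported respectively in the channel and in the branch. Let $I$ be a small compact interval around $k_0$ and let $R$ be large. This basis extends to a basis of $\ker\mathcal A(L)$ which is continuous in $(k,L)\in I\times[R;+\infty]$, and analytic in $k$ for $L=+\infty$.

Set $w^j=z_c(U^j)\in\mathbb R^2$ and $g(k,L)=\det(w^1,w^2)$. The relation $c^+=\mathbb S^\infty c^-$ shows that $g(k,\infty)$ is a non-zero constant times $s_{12}^\infty(k)\det(c_l^-(U^j))$. The last determinant does not vanish, so $g(\cdot,\infty)$ changes sign at $k_0$.

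Put $U=U^2-|w^1|^{-2}(w^1\cdot w^2)U^1$. We have $z_c(U)=0$ when $g=0$. After shrinking $I$ and increasing $R$, the planar component of $U$ in the branch is a non-zero multiple of $\cos(ky-\psi(k,L))$, where $\psi$ is continuous and $|\psi|<C$.

Fix a small $\varepsilon>0$, and set $L=(\phi+n\pi)/k$ for $(k,\phi)\in[k_0-\varepsilon;k_0+\varepsilon]\times[-C;C]$. For $n$ large, $g$ has opposite signs on the sides $k=k_0\pm\varepsilon$, while $\phi-\psi$ has opposite signs on the other two sides. By the Poincaré–Miranda theorem, these two functions have a common zero. At this point $U$ is a trapped mode. Finally, let $\varepsilon\to0$. ∎

**Remark 3.2.** The assumptions of [8, Thm. 3.1] force the zero to be of odd order. Indeed, in the notation of that theorem, $\zeta=S_{22}^\infty-S_{12}^\infty S_{23}^\infty/S_{13}^\infty$ has modulus one, $Z_{22}$ is a positive multiple of $\zeta$, and the transmission coefficient equals $S_{13}^\infty(1+\zeta)/(1+S_{22}^\infty)$.

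## 4 Optimality of the results

### 4.1 The number of branches

**Proposition 4.1.** *Let $k\in(0;\pi)$. Among the junctions whose half-strips all have width $1$, there are:*

*i) for each $N\ge1$, one with $N$ branches such that $\omega_L$ has no trapped mode for $L$ large;*

*ii) for each $N\ge3$, one with $N-2$ branches such that, for $L$ large, (6) fails and $\omega_L$ has no trapped mode.*

*Proof.* Connect the strips $\mathbb R\times(2j;2j+1)$, $1\le j\le M$, by the ligament $(-\varepsilon;\varepsilon)\times(2;2M+1)$. We claim that for $\varepsilon$ small, no non-zero solution decays in all the left half-strips.

Otherwise, there are such solutions $u$ for a sequence $\varepsilon\to0$. Take for $\omega_0$ the part $|x|<1$, and normalize by $\|u\|^2_{\mathrm L^2(\omega_0)}+|d|^2=1$. Testing with $u$ gives
$$
\|\nabla u\|^2\le k^2\|u\|^2+\sum_{e\in\mathcal P}d_eu_e, \tag{7}
$$
so the $\mathrm H^1$ norms are bounded. Against a fixed smooth test function, the ligament contributes $O(\sqrt\varepsilon)$. Hence any weak limit in one of the strips solves the problem in that strip and decays on the left. Such a limit is zero.

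It follows that $d\to0$, and that $u$ and its traces tend to zero in $\mathrm L^2$ on the rectangles $(-1;1)\times(2j;2j+1)$. All the mass thus concentrates in the connecting pieces, which have length $1$. On each vertical segment of these pieces, subtract the affine interpolant of the end values and apply the Poincaré inequality. This gives $\liminf\|\nabla u\|^2\ge\pi^2$, which contradicts (7) and proves the claim.

For i), take $M=N$, and let the channels be the left half-strips. For ii), take $M=N-1$, let the left half-strips be the channels $2,\dots,N$, and let one right half-strip be channel $1$. In both cases, the claim and Lemma 2.1 show that for $L$ large no non-zero solution of (1) decays in all the left half-strips. ∎

The claim and its proof remain valid if one strip is stopped at $x=1$. This gives junctions with $m=N-1$ satisfying (C), for every $N\geq 2$.

### 4.2 A resonant width

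Let $k\ell=\kappa_\star$ and $\mathsf T=\mathbb R\times(0;1)\cup(0;\ell)\times(0;+\infty)$. Amplitudes in the vertical branch are defined by (2), with $y$ the ordinate. The relations $\beta_0=\beta_1+\beta_2$ and $\beta_0^2-\beta_2^2=4(\beta_0^2-\beta_1^2)$ give
$$\beta_1/\beta_2=3+\sqrt{13}.$$

**Theorem 4.1.** *For every sufficiently small $k>0$, with $\ell=\kappa_\star/k$, there is a junction which coincides with $\mathsf T$ outside a bounded set, satisfies (C), and has the following properties.*

*i) For all large $L$, we have $s_{12}(L)\ne0$ and $\omega_L$ has no trapped mode.*

*ii) If the second channel is turned into a second branch, then for every $\nu\in(0;+\infty)^2$ there is no trapped mode for $L=t\nu+O(1)$ and $t$ large.*

Thus (NR) cannot be removed from Theorems 2.1 and 3.1, and the value $\kappa_\star$ in Theorem 2.2 is sharp.

Denote the amplitudes by $(A_1,B_1,A_2,B_2)\in\mathbb R^4$ in the channels and by $(a_p,b_p)_{0\le p\le2}\in\mathbb R^6$ in the branch. By Green's formula, $\Lambda_\infty$ is Lagrangian for the form $\sigma(z,z')=\sum_{e}(a_eb_e'-b_ea_e')$. Set $(\chi_0,\chi_1,\chi_2)=(-1,1,1)$, and let $\Lambda_\star$ be the Lagrangian subspace defined by
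$$
A_1=\sum_pa_p,\qquad A_2=\sum_p\chi_pa_p,\qquad b_p=-B_1-\chi_pB_2.
$$

**Lemma 4.1.** *For $k$ small, some smooth compactly supported deformation of a wall of the branch of $\mathsf T$ satisfies $\Lambda_\infty=\Lambda_\star$.*

The proof combines small wall deformations, as in [2], with a Lie algebra argument familiar from control theory [9].

*Proof.* **Step 1: a group action.** Let $\mathcal O$ be the set of Lagrangian subspaces $\Lambda\subset\mathbb R^4\oplus\mathbb R^6$ with $\Lambda\cap\mathbb R^4=\{0\}$. It is open in the Lagrangian Grassmannian, has dimension $15$, and contains $\Lambda_\star$.

The group $\mathrm{Sp}(6,\mathbb R)$, acting on the second summand, is transitive on $\mathcal O$. Indeed, each $\Lambda\in\mathcal O$ projects injectively into $\mathbb R^6$ and, being Lagrangian, onto $\mathbb R^4$. So two such subspaces are related by an isomorphism which preserves the $\mathbb R^4$ component. It induces a $\sigma$-isometry between their projections in $\mathbb R^6$, and this isometry extends by Witt's theorem.

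Call a junction *regular* if no non-zero solution in $\omega_\infty$ decays in the branch. In that case $\mathcal A_\infty$ is onto and $\Lambda_\infty\in\mathcal O$. By Lemma 6.2 in the Annex, $\mathsf T$ is regular for $k$ small.

**Step 2: one bump.** For $h\in\mathscr C_c^\infty(\mathbb R)$, consider the strip $\{-\varepsilon h(y)<x<\ell\}$. After a change of variables, its operator $\mathcal A_\infty$ is norm continuous in $\varepsilon$. For $\varepsilon=0$ this operator is onto, and each $z\in\mathbb R^6$ is the vector of amplitudes of a unique solution $v_z$. Therefore, for $\varepsilon$ small, the operator is still onto, and there is a unique solution $u$ with amplitudes $z$ below the bump. Its amplitudes above the bump are $M_h(\varepsilon)z$, where $M_h(\varepsilon)\in\mathrm{Sp}(6,\mathbb R)$ is continuous in $\varepsilon$.

The function $v_{z'}$ extends to the whole plane. On the deformed wall,
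$$
\partial_nv_{z'}\,ds=\big[-\varepsilon\big(\partial_y(h\,\partial_yv_{z'})+k^2hv_{z'}\big)(0,y)+O(\varepsilon^2)\big]dy.
$$
Green's formula for $u$ and $v_{z'}$ then gives $M_h(\varepsilon)=I+\varepsilon Y_h+o(\varepsilon)$, with
$$
\sigma(Y_hz,z')=\int_{\mathbb R}h(y)\,\big(k^2v_zv_{z'}-\partial_yv_z\,\partial_yv_{z'}\big)(0,y)\,dy. \tag{8}
$$

**Step 3: inserting a bump.** Let $\mathbb B$ be the closed unit ball of $\mathbb R^{15}$. Consider families $(\omega^t)_{t\in\mathbb B}$ of regular junctions obtained from $\mathsf T$ by replacing the wall $x=0$ by $x=-\sum_l\varepsilon_l(t)h_l(y)$. Here the sum is finite, the $\varepsilon_l$ are continuous, the $h_l$ are smooth with disjoint compact supports in $(2;+\infty)$, and $|\varepsilon_lh_l|<\ell/2$. The map $t\mapsto\Lambda_\infty(\omega^t)$ is continuous. Call a map $\Psi:\mathbb B\to\mathcal O$ *approximable* if it is a uniform limit of such maps.

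We claim that if $\Psi$ is approximable and $\varepsilon(\cdot)$ is continuous and small enough for Step 2, then $M_h(\varepsilon(\cdot))\Psi$ is approximable. It suffices to treat $\Psi(t)=\Lambda_\infty(\omega^t)$. Add to $\omega^t$ the bump $\varepsilon(t)h(y-H)$, and let $H\to+\infty$ along a sequence for which $e^{i\beta_pH}\to1$, $p=0,1,2$.

The old junction and the new bump are two bounded pieces joined by a straight part of length $H'=H-\mathrm{const}$. We eliminate this part by separation of variables. An evanescent mode with traces $u_e,\tilde u_e$ at its two ends contributes to the variational form the term
$$
\gamma_e\coth(\gamma_eH')\,(u_ev_e+\tilde u_e\tilde v_e)-\frac{\gamma_e}{\sinh(\gamma_eH')}\,(u_e\tilde v_e+\tilde u_ev_e).
$$
The propagating modes contribute six matching equations.

The resulting operator converges in norm, uniformly in $t$. Its limit consists of the operators $\mathcal A_\infty$ of the two pieces, together with the equations identifying the branch amplitudes of $\omega^t$ with the amplitudes below the bump. By regularity and Step 2, this limit is onto. On its kernel, the amplitudes above the bump determine the solution, and the outer amplitudes describe $M_h(\varepsilon(t))\Psi(t)$. Kernels of surjective Fredholm operators vary continuously. So the new junctions are regular for $H$ large, and the claim follows.

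**Step 4: the Lie algebra.** Consider the continuous maps $\mathbb B\to\mathrm{Sp}(6,\mathbb R)$ whose action preserves approximability. They form a set which is stable under products and uniform limits. Let $\mathfrak h$ be the set of $Y\in\mathfrak{sp}(6,\mathbb R)$ such that $e^{fY}$ belongs to this set for every continuous $f:\mathbb B\to\mathbb R$. The formulas
$$
e^{f(Y+Y')}=\lim_n\big(e^{fY/n}e^{fY'/n}\big)^n,\qquad e^{f[Y,Y']}=\lim_n\big(e^{fY/n}e^{Y'/n}e^{-fY/n}e^{-Y'/n}\big)^{n^2}
$$
show that $\mathfrak h$ is a Lie subalgebra. It contains every $Y_h$, because $M_h(f/n)^n\to e^{fY_h}$ uniformly.

Identify $Y$ with the quadratic form $\sigma(Yz,z)$. The bracket then becomes a non-zero multiple of the Poisson bracket. By (8), for every $y$ the algebra $\mathfrak h$ contains the form
$$
\big(k^2v_z^2-(\partial_yv_z)^2\big)(0,y)=\sum_{p,q}\ \sum_{\eta,\eta'=\pm}\rho_p\rho_q\,(k^2+\eta\eta'\beta_p\beta_q)\,c_p^\eta c_q^{\eta'}\,e^{i(\eta\beta_p+\eta'\beta_q)y},
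$$
where the $\rho_p>0$ are normalization constants.

The $18$ monomials other than $c_p^+c_p^-$ have non-zero coefficients. In the rationally independent basis $(\beta_1,\beta_2)$, their frequencies are
$$
\pm(2,2),\ \pm(2,0),\ \pm(0,2),\ \pm(2,1),\ \pm(1,2),\ \pm(1,1),\ \pm(0,1),\ \pm(1,0),\ \pm(1,-1).
$$
These are distinct and non-zero, so the complexification of $\mathfrak h$ contains each of the $18$ monomials. The bracket of $(c_p^+)^2$ and $(c_p^-)^2$ is a non-zero multiple of $c_p^+c_p^-$. Hence $\mathfrak h=\mathfrak{sp}(6,\mathbb R)$.

**Step 5: conclusion.** The group $\mathrm{Sp}(6,\mathbb R)$ is generated by exponentials. By Steps 1 and 4, the constant map $\Lambda_\star$ is approximable. So is $\Psi(t)=e^{t_1Y_1}\cdots e^{t_{15}Y_{15}}\Lambda_\star$, for any $Y_1,\dots,Y_{15}$. By transitivity, we can choose the $Y_l$ so that $\Psi$ is a local diffeomorphism at $0$. By Brouwer's theorem, every continuous map close enough to $\Psi$ takes the value $\Lambda_\star$. ∎

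*Proof of Theorem 4.1.* Take the junction given by Lemma 4.1. A complex vector of $\Lambda_\star$ with zero channel amplitudes satisfies $a_0=b_0=0$. Hence (C) holds.

Put $\theta_p=\beta_pL$, and use $(a_0,a_1,a_2,B_1,B_2)$ as coordinates on $\Lambda_\star$. The equations $A_2=B_2=0$ and (3) form a $5\times5$ system with bounded coefficients. Up to sign, its determinant is
$$
\sum_p\chi_p\cos\theta_p\prod_{q\ne p}\sin\theta_q=\sin^2\theta_0-\cos\theta_0\sin\theta_1\sin\theta_2=1-\cos\theta_0\cos\theta_1\cos\theta_2,
$$
because $\theta_0=\theta_1+\theta_2$. This quantity is at least $(\sin^2\theta_1+\sin^2\theta_2)/2$.

Let $n_p$ be the integer nearest to $\theta_p/\pi$. Liouville's inequality gives $|n_2(3+\sqrt{13})-n_1|\ge c/n_2$. So for $L$ large, one of $\theta_1,\theta_2$ is at distance at least $c/L$ from $\pi\mathbb Z$. Consequently the determinant is at least $cL^{-2}$, and the inverse of the system has norm $O(L^2)$.

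Suppose that $s_{12}(L)=0$ or that $\omega_L$ has a trapped mode. Then (1) has a non-zero real solution with $A_2=B_2=0$. By Lemma 2.1, for $L$ large we can normalize it by $|z|=1$, and the projection of $z$ onto $\Lambda_\star$ solves the above system up to $O(e^{-cL})$. This gives $1\le CL^2e^{-cL}$, which is false for $L$ large. This proves i).

For ii), use $A_1=B_1=0$ instead. The determinant is the same up to sign, and a trapped mode would give $1\le CL_1^2e^{-c\min(L_1,L_2)}$. ∎

## 5 Conclusion

For non-resonant widths, the existence of trapped modes at a given wavenumber follows from the inequality $m\ge N+1$ alone. A mirror for one mode is obtained with $N-1$ branches under a rank condition. Neither number can be lowered, and some condition on the widths is necessary.

Several questions remain open. We do not know whether (C) can be omitted from the last assertion of Theorem 2.1; for two equal channels and one branch, we have shown only that it excludes at most countably many wavenumbers. We have not determined which of the vanishing sums $\sum\pm\beta_p$ beyond $\kappa_\star$ lead to counterexamples. Finally, in the multimode regime we reflect one incident wave. Cancelling a whole transmission matrix in a given junction requires several solutions at once, and is not covered by our dimension count.

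## 6 Annex

### 6.1 The coupling condition for one branch

**Lemma 6.1.** *For any fixed junction with $m=1$, (C) holds for all but countably many $k>0$.*

*Proof.* Let $e_1$ be the planar mode of a channel and $e_2$ the planar mode of the branch. Remove from $\mathbb C$ the half-lines $\pm\mu_e-i[0;+\infty)$ with $\mu_e>0$. On the remaining connected open set, each $\beta_e(k)$ has a holomorphic extension, with $\beta_e(0)=i\mu_e$. Consider the following problem for complex $(u,d)\in\mathrm H^1(\omega_0)\times\mathbb C$:
$$
\int_{\omega_0}(\nabla u\cdot\nabla v-k^2uv)-i\sum_{e\ne e_1,e_2}\beta_e(k)u_ev_e-d\,v_{e_2}=0\quad\text{for all }v,\qquad u_{e_1}=0.
$$
The numbers $-i\beta_e(k)-\mu_e$ are bounded in $e$, locally uniformly in $k$. So this problem defines a holomorphic family of Fredholm operators of index zero.

For $k=0$, the choice $v=1$ gives $d=0$. The choice $v=\bar u$ then shows that $u$ is constant, hence zero. By the analytic Fredholm theorem, the problem has only the zero solution outside a countable set of $k$.

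Suppose that (C) fails at some $k>0$ which is not a threshold. Then the scattering solution generated by $e_2$ has zero channel amplitudes, and it provides a non-zero solution of the problem. ∎

### 6.2 Regularity of the junction $\mathsf T$

**Lemma 6.2.** *If $k\ell=\kappa_\star$ and $k$ is small enough, every solution in $\mathsf T$ which decays in the branch is zero.*

*Proof.* Constants below are independent of $k$. Let $\Sigma=(0;\ell)\times(0;+\infty)$, and place the bases of the channels at $x=0$ and $x=\ell$. Let $e_1,e_2$ be their planar modes. Set $\mathcal I=\int_\Sigma|\nabla u|^2$ and $\mathcal J=\sum\gamma_eu_e^2$, where the sum runs over the evanescent modes of the channels.

Expand $u$ in $\Sigma$ on the functions $\cos(p\pi x/\ell)$. The components with $p\le2$ vanish for $y\ge1$, so they satisfy the Poincaré inequality in $y$ with constant $\pi^2/4$. For $p\ge3$, we have $(p\pi/\ell)^2>2k^2$. Hence $k^2\int_\Sigma u^2\le\mathcal I/2$ for $k$ small. Green's formula and the trace inequality on unit squares then give
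$$
\mathcal I/2+\mathcal J\le\sum_{l=1,2}|u_{e_l}d_{e_l}|,\qquad|u_{e_l}|\le Ck^{-1}\mathcal I^{1/2}.
$$

The normal derivative of $u$ on the base of channel $l$ is $g_l=d_{e_l}-\sum\gamma_eu_e\varphi_e$, with a sum over the evanescent modes of that channel. Green's formula in $\Sigma$, applied to $u$ and $\cos(p\pi x/\ell)\cos\beta_py$, yields
$$
\langle g_1+(-1)^pg_2,\cos\beta_py\rangle=0,\qquad p=0,1.
$$
We have $\int_0^1\cos\beta_py\,dy\ge1/2$ and $\|\cos\beta_py-1\|_{\mathrm H^1(0;1)}\le Ck^2$. It follows that $|d_{e_1}\pm d_{e_2}|\le Ck^2\mathcal J^{1/2}$.

Altogether, $\mathcal I/2+\mathcal J\le Ck(\mathcal I\mathcal J)^{1/2}$. For $k$ small this forces $\mathcal I=0$, so $u$ vanishes in $\Sigma$, and hence everywhere. ∎
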